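\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\var}{\mathsf{var}\,}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{The isoterm problem for the monoids of upper triangular tropical matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A word is an isoterm for a semigroup if it is not a side of any nontrivial identity of that semigroup. It is locally isolated if no such identity arises by interchanging two of its adjacent letters. Let $U_n(\T)$ be the monoid of $n\times n$ upper triangular tropical matrices. We show that every semigroup which satisfies a nontrivial identity and whose variety contains $U_3(\T)$ has locally isolated two-letter words that are not isoterms. This refutes two conjectures of Johnson and Tran in every dimension $n\ge 3$.

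We also show that recognising the isoterms of $U_n(\T)$ is coNP-complete for each fixed $n\ge 3$ over three letters, and for each fixed $n\ge 5$ over two letters. The problem is coNP-hard for every plactic monoid of finite rank at least $3$.
\end{abstract}

\section{Introduction}

Products of matrices over the tropical semiring $\T$ compute optimal paths in weighted graphs and the behaviour of max-plus automata. They also give faithful representations of some classical infinite monoids, such as the bicyclic monoid \cite{IM} and the plactic monoids of finite rank \cite{JK}. For this reason much work has been devoted to the identities of the monoid $M_n(\T)$ of $n\times n$ tropical matrices and of its submonoid $U_n(\T)$ of upper triangular matrices.

Izhakian and Margolis \cite{IM} showed that $U_2(\T)$ satisfies the identity found by Adjan \cite{Adj} for the bicyclic monoid. Nontrivial identities for every $U_n(\T)$ were constructed by Izhakian \cite{Izh} and Okni\'nski \cite{Okn}, and for every $M_n(\T)$ by Izhakian and Merlet \cite{IMer}. Daviaud, Johnson and Kambites \cite{DJK} proved that $U_2(\T)$ and the bicyclic monoid generate the same variety, and that the identities of each $U_n(\T)$ can be checked in polynomial time. Aird \cite{Aird} proved that different dimensions give different varieties.

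We write $\bw\sim_n\bv$ when $U_n(\T)$ satisfies $\bw\approx\bv$. A word is an \emph{isoterm} for $U_n(\T)$ if it is alone in its $\sim_n$-class. Isoterms are a standard tool in the study of the finite basis problem (see \cite{Per,Sap}, and \cite{CHLS} for the tropical case). By the \emph{isoterm problem} for a semigroup we mean the problem of deciding whether a given word is an isoterm for it.

The $\sim_n$-classes were studied in detail by Johnson and Tran \cite{JT}. Their Structural Theorem says that each $\sim_2$-class of two-letter words is an interval in a distributive lattice of staircase paths. In particular, one can pass between any two of its words, without leaving the class, by \emph{swaps}, that is, by interchanges of two distinct adjacent letters. They found the ends of the interval in linear time, which solves the isoterm problem in this case. In higher dimensions and over larger alphabets, their algorithms for computing a class take exponential time in the worst case.

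Johnson and Tran conjectured that two weaker versions of the Structural Theorem hold for $n\ge3$ (see \cite[Section 6]{JT}). Call a word \emph{locally isolated} if no swap turns it into an equivalent word. We paraphrase the two conjectures as follows.

\smallskip
(A) Any two $\sim_n$-equivalent two-letter words are joined, within their class, by a sequence of swaps.

(B) A two-letter word which is locally isolated for $U_n(\T)$ is an isoterm for $U_n(\T)$.
\smallskip

\noindent Either statement would give a polynomial-time test for two-letter isoterms.

We prove that (A) and (B) are false for every $n\ge3$. In fact, they fail for every semigroup with a nontrivial identity whose variety contains $U_3(\T)$ (see Theorem \ref{thm:local} below). The counterexamples are far from typical, since almost every swap in a long random two-letter word gives an identity of $U_n(\T)$ (see Proposition \ref{prop:random}).

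We then show that a single $\sim_n$-class can encode all $g$-vertex cliques of an arbitrary $g$-partite graph (see Theorem \ref{thm:main} below). It follows that the isoterm problem for $U_n(\T)$ is coNP-complete over three letters if $n\ge3$, and over two letters if $n\ge5$. In these cases (B) cannot be replaced by any criterion that is checkable in polynomial time, unless $\mathrm{P}=\mathrm{NP}$. For $n=2$ the problem is solvable in polynomial time over each fixed alphabet. Thus, for a fixed dimension and alphabet, we leave its complexity open only for two letters and $n\in\{3,4\}$.

Our proofs rest on the polyhedral description of $\sim_n$ in \cite{DJK,JT}, which for the bicyclic monoid goes back to Pastijn \cite{Pas}. Building identities from blocks whose values have equal diagonals is a device of Izhakian \cite{Izh}. Chen, Hu, Luo and Sapir \cite{CHLS} combined it with isoterm arguments in a smaller monoid in order to treat a whole interval of varieties at once. We use this combination in Theorem \ref{thm:main}.

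\section{Preliminaries}

This section fixes the notation and records the criterion for $\sim_n$ that we use throughout.

\subsection{Tropical matrices}

The semiring $\T$ is the set $\mathbb R\cup\{-\infty\}$ with maximum as addition and ordinary addition as multiplication. Thus the product in $M_n(\T)$ is given by $(XY)_{ij}=\max_k(X_{ik}+Y_{kj})$. The submonoid $U_n(\T)$ consists of the matrices with $X_{ij}=-\infty$ for $i>j$. Since $U_n(\T)$ embeds in $U_{n+1}(\T)$, the relation $\sim_{n+1}$ is contained in $\sim_n$.

\subsection{Semigroup identities}

Words are printed in bold. For a semigroup $S$, we denote by $\var S$ the variety that it generates, and write $\bw\sim_S\bv$ if $S$ satisfies $\bw\approx\bv$. Isoterms and locally isolated words for $S$ are defined by means of $\sim_S$.

The \emph{Parikh vector} of a word lists the numbers of occurrences of the letters in it. Let $\psi_i(\bw)$ be the Parikh vector of the prefix of $\bw$ of length $i$. Note that $i$ is a linear function of $\psi_i(\bw)$, namely the sum of its coordinates. For a word $\bu$ of length $d$, let $O_{\bu}(\bw)$ be the set of all tuples
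\[
(\psi_{i_1}(\bw),\dots,\psi_{i_d}(\bw))
\]
such that $i_1<\dots<i_d$ and the letters of $\bw$ in these positions spell $\bu$. We refer to these letters as the \emph{marked} letters of the tuple.

For finite subsets $X,Y$ of a real vector space, $X\equiv Y$ means that $X$ and $Y$ have the same convex hull.

\begin{lem}[{\cite[Theorem 5.2]{DJK}, in the form of \cite[Section 2]{JT}}]\label{lem:crit}
Let $n\ge2$. Then $\bw\sim_n\bv$ if and only if $O_{\bu}(\bw)\equiv O_{\bu}(\bv)$ for every word $\bu$ with $1\le|\bu|<n$.
\end{lem}

In \cite{JT} a tuple is recorded by the Parikh vectors of the gaps that precede the marked letters. For each $\bu$, those coordinates differ from ours by an invertible affine map.

\begin{lem}\label{lem:hull}
Suppose that $X\equiv Y$.

(i) If $F$ is an affine map, then $F(X)\equiv F(Y)$. In particular, an affine function has the same minimum and maximum on $X$ as on $Y$.

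(ii) If an affine function $f$ is nonnegative on $X$, then it is nonnegative on $Y$ and $X\cap f^{-1}(0)\equiv Y\cap f^{-1}(0)$.
\end{lem}

\begin{proof}
Affine maps preserve convex combinations. A convex combination of nonnegative numbers vanishes only if every number with a positive coefficient vanishes.
\end{proof}

\begin{lem}\label{lem:basic}
If $\bw\sim_3\bv$, then $\bw$ and $\bv$ have the same Parikh vector, the same last letter and the same factors of length two.
\end{lem}

\begin{proof}
A letter $x$ occurs in $\bw$ exactly when $O_x(\bw)$ is nonempty, and then the number of its occurrences is the maximum of the $x$-coordinate on this set. It is the last letter exactly when the maximum of $i_1$ on $O_x(\bw)$ is $|\bw|$. Finally, $xy$ is a factor exactly when the minimum of $i_2-i_1$ on $O_{xy}(\bw)$ is $1$. Now apply Lemmas \ref{lem:crit} and \ref{lem:hull}.
\end{proof}

\section{A sufficient condition under which a word is locally isolated}

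Put
\[
\bx=abbab,\qquad \by=baabb.
\]
For a word $\bw$ over $\{a,b\}$ with $\psi_i(\bw)=(r,s)$, define the \emph{height} $H_i=3r-2s$. Then $H_0=0$ and $H_i\equiv 3i\pmod 5$. The heights $H_1,\dots,H_5$ are $3,1,-1,2,0$ for $\bx$, and $-2,1,4,2,0$ for $\by$.

\begin{lem}\label{lem:code}
A word $\bw\in\{a,b\}^+$ of length $\ell$ belongs to $\{\bx,\by\}^+$ if and only if the following conditions hold:

(i) $H_\ell=0$;

(ii) $1\le H_i\le 4$ whenever the $i$th letter is $a$;

(iii) $|H_i+H_j-5|\le j-i-1$ whenever $i<j$ and the $i$th and $j$th letters are both $a$.
\end{lem}

\begin{proof}
Let $\bw\in\{\bx,\by\}^+$. Conditions (i) and (ii) can be read from the heights listed above. By (ii), the left side of (iii) is at most $3$, so only three cases need to be checked.

{\bf Case 1}. $j-i=1$. Here $H_j=H_i+3$. Hence $(H_i,H_j)=(1,4)$, and the left side is $0$.

{\bf Case 2}. $j-i=2$. The congruence gives $H_j=H_i+1$. The pair $(1,2)$ would require $a$ in the second and fourth positions of a block $\bx$ or $\by$, and the pair $(3,4)$ would require $a$ in the first and third positions. Neither happens. Hence $(H_i,H_j)=(2,3)$, and the left side is $0$.

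{\bf Case 3}. $j-i=3$. The congruence gives $H_j=H_i-1$, so the left side is at most $2$.

Conversely, assume (i)--(iii). By (i), $\ell$ is divisible by $5$. The largest height is attained at the start of $\bw$ or just after a letter $a$, and the smallest at the end of $\bw$ or just before a letter $a$. So all heights lie between $-2$ and $4$. The congruence now forces $H_{5k}=0$, $H_{5k+2}=1$ and $H_{5k+4}=2$. Therefore $\bw$ is a product of the blocks $\bx$, $\by$, $ababb$ and $babab$. In each of the last two blocks the letters $a$ are at distance $2$, with heights $(3,4)$ and $(1,2)$ respectively. Both pairs violate (iii).
\end{proof}

\begin{thm}\label{thm:local}
Let $S$ be a semigroup with $U_3(\T)\in\var S$. Then $\{\bx,\by\}^+$ is a union of $\sim_S$-classes, and all its words are locally isolated for $S$. If $S$ satisfies a nontrivial identity, then these classes have unbounded size.
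\end{thm}

\begin{proof}
Let $\bw\in\{\bx,\by\}^+$ and $\bw\sim_S\bv$. Then $\bw\sim_3\bv$. By Lemma \ref{lem:basic}, $\bv$ is a word over $\{a,b\}$ which satisfies Condition (i) of Lemma \ref{lem:code}. Conditions (ii) and (iii) are systems of affine inequalities on $O_a$ and $O_{aa}$. They pass from $\bw$ to $\bv$ by Lemmas \ref{lem:crit} and \ref{lem:hull}. Hence $\bv\in\{\bx,\by\}^+$.

Since $\bx$ and $\by$ differ in four positions, either $\bv=\bw$ or these words differ in at least four positions. A swap changes only two, so $\bw$ is locally isolated.

Suppose that $S$ satisfies a nontrivial identity. The substitution which sends the $i$th variable to $\bx^i\by$ is injective. It yields distinct words $\bu,\bv\in\{\bx,\by\}^+$ with $\bu\sim_S\bv$, and they have the same length. For each $k$, the $2^k$ products of $k$ factors from $\{\bu,\bv\}$ are distinct and lie in one class.
\end{proof}

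Since each $U_n(\T)$ satisfies a nontrivial identity \cite{Izh,Okn}, we obtain the following.

\begin{cor}\label{cor:conj}
Statements (A) and (B) are false for every $n\ge3$.
\end{cor}

For example, it is shown in \cite{JT} that $U_3(\T)$ satisfies
\[
abbabaabab\;ab\;babaababba\approx abbabaabab\;ba\;babaababba.
\]
Substituting $\bx$ for $a$ and $\by$ for $b$ gives two equivalent locally isolated words of length $110$. Theorem \ref{thm:local} also applies to $M_n(\T)$ for $n\ge3$ by \cite{IMer}, and to the plactic monoids of finite rank at least $3$ by \cite{JK}.

Probabilistic constructions of long identities are the subject of further conjectures in \cite{JT}. The next result gives such a construction in every dimension, and shows that typical words behave quite differently from those of Theorem \ref{thm:local}.

\begin{prop}\label{prop:random}
Fix $n\ge2$, and let $\bw$ be a uniformly random word of length $\ell$ over $\{a,b\}$. As $\ell\to\infty$, the proportion of swaps in $\bw$ that preserve its $\sim_n$-class tends to $1$ in probability.
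\end{prop}

\begin{proof}
Take independent uniformly random letters $y_i$ for all integers $i\ne0$, and put
\[
\mathbf s_r=y_{-r}\cdots y_{-1}\,ab\,y_1\cdots y_r,\qquad
\mathbf t_r=y_{-r}\cdots y_{-1}\,ba\,y_1\cdots y_r.
\]
Call a copy of $\mathbf s_r$ or $\mathbf t_r$ in the word $\cdots y_{-1}\,ab\,y_1\cdots$ \emph{level} if there are equally many letters $a$ and $b$ between its starting point and the starting point of the central factor $\mathbf s_r$. Almost surely, simple random walk visits each integer infinitely often, and some of these visits are followed by any prescribed string of steps. Hence, almost surely, there are numbers $0=r_0<r_1<\dots<r_n$ such that, for $1\le j\le n$, each half of the layer $\{y_i: r_{j-1}<|i|\le r_j\}$ contains level copies of both $\mathbf s_{r_{j-1}}$ and $\mathbf t_{r_{j-1}}$.

Take a point of $O_{\bu}(\mathbf s_{r_n})$ with $|\bu|<n$. Its marked letters avoid some layer, say the $j$th. Move those in the central factor $\mathbf s_{r_{j-1}}$ to a level copy of that factor in the left half, or in the right half, of this layer. Their vectors $\psi_i$ all change by the same multiple of $(1,1)$, which is negative in the first case and positive in the second. The order of the marked letters is preserved, and none of them now lies in the central $ab$. So the given point lies between two points of $O_{\bu}(\mathbf t_{r_n})$. By symmetry and Lemma \ref{lem:crit}, $\mathbf s_{r_n}\sim_n\mathbf t_{r_n}$.

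As $\sim_n$ is a congruence, the probability $\eta_r$ that $\mathbf s_r\not\sim_n\mathbf t_r$ tends to $0$. The expected number of swaps that change the class of $\bw$ is at most $2r+\eta_r\ell$ for every $r$, and so is $o(\ell)$. The total number of swaps is binomial with parameters $\ell-1$ and $1/2$. The result follows from Markov's inequality and the law of large numbers.
\end{proof}

\section{Some properties of words that encode arrays}\label{sec:code}

From now on $m\in\{2,3\}$ is the number of letters, and we put $n_2=5$ and $n_3=3$.

We first encode sequences. Fix a positive integer $\kappa$ and let $R=\kappa^2$. For a sequence $q=(q_1,\dots,q_T)$ with terms in $\{1,\dots,\kappa\}$, put $q_0=0$ and
\[
E_3(q)=\prod_{i=1}^T a^{R+q_i-q_{i-1}}\,b^{R+q_i^2-q_{i-1}^2}\,c,\qquad
E_2(q)=\prod_{i=1}^T a^{2R+q_i-q_{i-1}^2}\,b\,a^{q_i^2-q_i}\,b.
\]
All the exponents are nonnegative. For $1\le i<T$, we call $q_{i+1}$ a \emph{successor} of the number $q_i$ in $q$. The sequence $q$ is \emph{narrow} if any two successors of the same number differ by at most $1$. For $1\le p,p'\le\kappa$, let
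\[
I_p(q)=\{i: q_i=p\},\qquad I_{p,p'}(q)=\{(i,i'): i<i',\ q_i=p,\ q_{i'}=p'\}.
\]

\begin{lem}\label{lem:seq}
Let $q$ be narrow and $\bw\sim_{n_m}E_m(q)$. Then $\bw=E_m(q')$ for a sequence $q'$ of the same length such that

(i) $q'_1=q_1$, and $q'_{i+1}$ is a successor of $q'_i$ in $q$ for $1\le i<T$;

(ii) $I_p(q')\equiv I_p(q)$ and $I_{p,p'}(q')\equiv I_{p,p'}(q)$ for all $p,p'$.
\end{lem}

\begin{proof}
We attach points $z_j\in\mathbb Z^2$ to each word $\bv$ with the same Parikh vector as $E_m(q)$.

{\bf Case 1}. $m=3$. Let $\alpha_j$ and $\alpha'_j$ be the numbers of letters $a$ and $b$ before the $j$th letter $c$ of $\bv$. Put $\theta=1$ and
\[
z_j=(\alpha_j-jR,\ \alpha'_j-jR),\qquad 1\le j\le T.
\]
For $\bv=E_3(q)$ we have $z_i=(q_i,q_i^2)$.

{\bf Case 2}. $m=2$. Let $\alpha_j$ be the number of letters $a$ before the $j$th letter $b$ of $\bv$. Put $\theta=2$ and
\[
z_j=(\alpha_j-(j+1)R,\ \alpha_{j+1}-(j+1)R),\qquad 1\le j<2T.
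\]
For $\bv=E_2(q)$ we have $\alpha_{2i-1}=2iR+q_i$ and $\alpha_{2i}=2iR+q_i^2$. Hence $z_{2i-1}=(q_i,q_i^2)$ and $z_{2i}=(q_i^2-R,\ q_{i+1}+R)$.

In both cases, put
\[
Z_1(\bv)=\{(j,z_j)\},\qquad Z_2(\bv)=\{(j,z_j,j',z_{j'}): j'\ge j+\theta\}.
\]
In Case 1 these sets are affine images of $O_c(\bv)$ and $O_{cc}(\bv)$. In Case 2, let $j_1<j_2<\cdots$ be the $b$-coordinates of the vectors in a tuple. Then $Z_1(\bv)$ is an affine image of the zero set of $j_2-j_1-1$ in $O_{bb}(\bv)$, and $Z_2(\bv)$ is an affine image of the zero set of $(j_2-j_1-1)+(j_4-j_3-1)$ in $O_{bbbb}(\bv)$. Both functions are nonnegative, and none of the maps depends on $\bv$. Lemmas \ref{lem:crit} and \ref{lem:hull} therefore give
\begin{equation}\label{eq:Z}
Z_1(\bw)\equiv Z_1(E_m(q)),\qquad Z_2(\bw)\equiv Z_2(E_m(q)).
\end{equation}

Write $j(i)=\theta(i-1)+1$, and for $1\le p\le\kappa$ let $f_p(y,y')=y'-2py+p^2$. Then $f_p(y,y^2)=(y-p)^2$, and $f_p(y,y')>0$ whenever $y\le0\le y'$. So, whether or not $q$ is narrow, the points attached to $E_m(q)$ satisfy
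\begin{equation}\label{eq:f}
f_p(z_j)\ge0,\ \text{with equality exactly when } j=j(i) \text{ for some } i\in I_p(q).
\end{equation}

We show by induction that the points attached to $\bw$ satisfy $z_{j(i)}=(q'_i,(q'_i)^2)$ for numbers $q'_i$ as in (i). For $i=1$, apply Lemma \ref{lem:hull}(ii) to the function $j-1$ on the sets $Z_1$. Suppose that the claim holds for some $i<T$, and let $p=q'_i$. The function
\[
(j'-j-\theta)+f_p(z_j)
\]
is nonnegative on $Z_2(E_m(q))$. It vanishes at the point of $Z_2(\bw)$ with $j=j(i)$ and $j'=j(i+1)$. By \eqref{eq:Z}, \eqref{eq:f} and Lemma \ref{lem:hull}, the point $z_{j(i+1)}$ attached to $\bw$ lies in the convex hull of the points $(p',(p')^2)$, where $p'$ runs over the successors of $p$ in $q$. Since $q$ is narrow, this hull is a point or a segment whose ends have consecutive first coordinates. It contains no other integer points. This completes the induction.

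By Lemma \ref{lem:basic}, if $m=3$ then $\bw$ ends with $c$ and has no factor $ba$, and if $m=2$ then $\bw$ ends with $b$. Such a word is determined by the points $z_{j(1)},\dots,z_{j(T)}$. Hence $\bw=E_m(q')$. In particular, \eqref{eq:f} holds for $q'$ as well. To obtain (ii), apply Lemma \ref{lem:hull} to the function $f_p(z_j)$ on the sets $Z_1$ and to the function $f_p(z_j)+f_{p'}(z_{j'})$ on the sets $Z_2$.
\end{proof}

Next we encode rectangular arrays with $N\ge2$ columns and entries in a finite set $D$. The cells of an array are ordered row by row, from left to right. Let $\beta$ be the least positive integer with $|D|\le2^\beta$, and identify $D$ with a subset of $\{2^\beta,\dots,2^{\beta+1}-1\}$. Put $\kappa=2^{\beta+1}N$ and
\[
[s,y]=2^{\beta+1}(s-1)+y\qquad(1\le s\le N,\ 1\le y<2^{\beta+1}),
\]
with the convention that $[N+1,1]=[1,1]$. To an entry $x$ in column $s$ we assign the string of $\beta+1$ numbers
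\begin{equation}\label{eq:string}
[s,\lfloor x/2^{\beta-1}\rfloor],\ \dots,\ [s,\lfloor x/2\rfloor],\ [s,x],\ [s+1,1].
\end{equation}
For an array $A$, let $q(A)$ consist of $[1,1]$ followed by the strings of all the cells in order, and put $W(A)=E_m(q(A))$.

The only possible successors of $[s,y]$ in $q(A)$ are $[s,2y]$ and $[s,2y+1]$ if $y<2^\beta$, and $[s+1,1]$ otherwise. So $q(A)$ is narrow.

The string \eqref{eq:string} is always preceded by $[s,1]$. Therefore $W(A)$ consists of a fixed prefix followed by one word $\mathbf e(s,x)$ for each cell, and this word depends only on the column $s$ and the entry $x$. The exponents in $E_m$ telescope, so \emph{the Parikh vector of $\mathbf e(s,x)$ depends only on $s$}. Since $q$ can be recovered from $E_m(q)$, we have $\mathbf e(s,x)\ne\mathbf e(s,x')$ for $x\ne x'$.

\begin{lem}\label{lem:rigid}
If $\bw\sim_{n_m}W(A)$, then $\bw=W(A')$ for an array $A'$ of the same size such that

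(i) $A'$ and $A$ have the same first row;

(ii) for each row of $A'$ and each set of at most two columns, some row of $A$ has the same entries in these columns;

(iii) for each pair of consecutive rows of $A'$ and each column, some pair of consecutive rows of $A$ has the same entries in this column, in the same order.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:seq} to $q=q(A)$. By part (i) of that lemma, $q'$ consists of $[1,1]$ followed by strings \eqref{eq:string} with $x\in D$ and with $s$ running cyclically through the columns. So $q'=q(A')$ for an array $A'$ of the same size as $A$.

For an array with entry $x$ in its $e$th cell, lying in column $s$, the corresponding term $[s,x]$ has index $(\beta+1)e$. Hence the entry in the first row and column $s$ is $x$ exactly when $\min I_{[s,x]}=(\beta+1)s$.

Now consider the minimum of $i'-i$ on $I_{[s,x],[s',x']}$. If $s<s'$, it equals $(\beta+1)(s'-s)$ exactly when some row has $x$ and $x'$ in columns $s$ and $s'$. If $s=s'$, it equals $(\beta+1)N$ exactly when $x$ stands immediately above $x'$ somewhere in column $s$. All these minima are the same for $A$ and $A'$ by Lemma \ref{lem:seq}(ii).
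\end{proof}

The next lemma goes in the opposite direction. Let $A$ and $A'$ have the same size. We say that $A'$ \emph{$n$-covers} $A$ if, for every set $C$ of fewer than $n$ cells, there are a subset $C_0\subseteq C$ and an integer $\delta$ with the following property. Move the cells of $C_0$ either all $\delta$ rows up or all $\delta$ rows down, and keep the other cells of $C$ in place. Each of these two moves defines a strictly increasing map from $C$ to the set of cells, and the entry of $A'$ in the image of each cell of $C$ equals the entry of $A$ in that cell.

\begin{lem}\label{lem:flex}
If $A$ and $A'$ $n$-cover each other, then $W(A)\sim_nW(A')$.
\end{lem}

\begin{proof}
All rows are encoded by words with the same Parikh vector, say $\rho$. Take a point of $O_{\bu}(W(A))$ with $|\bu|<n$. Let $C$ be the set of cells whose words $\mathbf e(s,x)$ contain its marked letters, and choose $C_0$ and $\delta$ as above.

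Move the marked letters together with their cells, keeping any marked letters of the fixed prefix in place. The two moves give two points of $O_{\bu}(W(A'))$. For a letter in a cell of $C_0$, the vector $\psi_i$ changes by $-\delta\rho$ under one move and by $\delta\rho$ under the other. For the remaining letters it does not change. So the given point is the midpoint of these two points. The same argument applies with $A$ and $A'$ interchanged, and Lemma \ref{lem:crit} finishes the proof.
\end{proof}

\section{The isoterm problem for $U_n(\T)$ is coNP-complete when $n\ge3$}

By a \emph{partitioned graph} we mean a finite graph $\Gamma$ with a partition of its vertices into independent sets $V_1,\dots,V_g$. A clique of $\Gamma$ meets each $V_s$ at most once. We call it \emph{full} if it meets every $V_s$.

\begin{thm}\label{thm:main}
Fix $m\in\{2,3\}$ and $n\ge n_m$. Given a partitioned graph $\Gamma$ and a full clique $\sigma$, one can construct in polynomial time a word $\bw_\sigma$ over $m$ letters so that the following hold.

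(i) For full cliques $\sigma$ and $\tau$ of $\Gamma$, the words $\bw_\sigma$ and $\bw_\tau$ have the same length and differ in at least $|\sigma\setminus\tau|$ positions.

(ii) For every semigroup $S$ with $U_{n_m}(\T)\in\var S\subseteq\var U_n(\T)$, the $\sim_S$-class of $\bw_\sigma$ is exactly
\[
\{\bw_\tau:\tau\text{ is a full clique of }\Gamma\}.
\]
\end{thm}

\begin{proof}
We write $\sigma$ in the middle row of an array and fill the other rows with small cliques, under the control of a counter.

Let $\pi_1,\dots,\pi_{h-1}$ be a list of all cliques of $\Gamma$ with fewer than $n$ vertices, including the empty one, and put $\pi_h=\emptyset$. Let $B=2h+1$ and $K_j=(B^j-1)/2$. Every integer $k$ has a unique finite expansion
\[
k=\sum_{j\ge1}\varepsilon_j(k)B^{j-1},\qquad -h\le\varepsilon_j(k)\le h.
\]
Its first $j$ digits depend only on $k$ modulo $B^j$, and $|k|\le K_j$ exactly when all its later digits are zero. For $k\ne0$, let $\nu(k)$ be the least $j$ with $\varepsilon_j(k)\ne0$, and define the \emph{label} of $k$ by
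\[
\lambda(k)=\bigl(\nu(k),\,|\varepsilon_{\nu(k)}(k)|\bigr).
\]

The array $A_\sigma$ has rows numbered $-K_{2n},\dots,K_{2n}$. It has $2n$ \emph{counter columns} followed by $g$ \emph{clique columns}. Let $*,\Box_1,\dots,\Box_{2n}$ be new symbols. The entries of row $k$ are as follows.
\begin{itemize}
\item In the $j$th counter column, the entry is $(\varepsilon_j(k),\varepsilon_j(k+1),\lambda(k))$ if $\varepsilon_j(k)\ne0$, and $(0,\varepsilon_j(k+1),*)$ otherwise.
\item If $k=0$, the entry in the $s$th clique column is the vertex of $\sigma$ in $V_s$.
\item If $k\ne0$ and $\lambda(k)=(\nu,t)$, the entry in the $s$th clique column is the vertex of $\pi_t$ in $V_s$ when there is one, and $\Box_\nu$ otherwise.
\end{itemize}
Let $D$ consist of the entries of the counter columns, the vertices of $\Gamma$ and the symbols $\Box_\nu$. This set does not depend on $\sigma$. Put $\bw_\sigma=W(A_\sigma)$.

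Since $n$ is fixed, the numbers $h$, $B^{2n}$ and $|D|$ are bounded by polynomials in the size of $\Gamma$. So is the number $\kappa$ of Section \ref{sec:code}, and hence $\bw_\sigma$ can be constructed in polynomial time. The arrays $A_\sigma$ and $A_\tau$ differ in $|\sigma\setminus\tau|$ cells, so (i) follows from the properties of the words $\mathbf e(s,x)$.

The hypothesis on $S$ says that ${\sim_n}\subseteq{\sim_S}\subseteq{\sim_{n_m}}$. Thus (ii) follows from the next two claims.

\medskip
{\bf Claim 1}. $\bw_\sigma\sim_n\bw_\tau$ for all full cliques $\sigma$ and $\tau$.

By Lemma \ref{lem:flex} and symmetry, it suffices to show that $A_\tau$ $n$-covers $A_\sigma$. Let $C$ be a set of fewer than $n$ cells. Choose $j\in\{1,\dots,2n\}$ so that no cell of $C$ lies in the $j$th counter column or in a row $k$ with $K_{j-1}<|k|\le K_j$. This is possible because each cell excludes at most two values of $j$.

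The vertices that appear in $A_\sigma$ in the cells of $C$ lying in row $0$ form a clique $\pi_t$ with $t<h$. Let $C_0$ consist of the cells of $C$ in rows $k$ with $|k|\le K_{j-1}$, and let $\delta=tB^{j-1}$.

Take a cell of $C_0$ in row $k$, and let $k'=k\pm\delta$. The digits of $k'$ are those of $k$, except that the $j$th digit changes from $0$ to $\pm t$. Hence $K_{j-1}<|k'|\le K_j$. The cells of $C\setminus C_0$ lie in rows of absolute value greater than $K_j$, so both moves preserve the order of the cells. After either move no cell lies in row $0$, which is the only row where $A_\sigma$ and $A_\tau$ can differ. It remains to compare rows $k$ and $k'$ of $A_\sigma$ in the column of our cell.

{\bf Case 1}. The cell lies in the $i$th counter column, where $i<j$. The entry depends only on the row number modulo $B^i$, so it is unchanged.

{\bf Case 2}. The cell lies in the $i$th counter column, where $i>j$. Since $t\le h-1$, each of $k$, $k+1$, $k'$ and $k'+1$ has absolute value at most
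\[
K_{j-1}+(h-1)B^{j-1}+1\le K_j.
\]
So both entries are $(0,0,*)$.

{\bf Case 3}. The cell lies in a clique column. If $k\ne0$, then $\nu(k)<j$, whence $\lambda(k')=\lambda(k)$ and the entry is unchanged. If $k=0$, then $\lambda(k')=(j,t)$, and the entry is unchanged by the choice of $\pi_t$.

This proves Claim 1.

\medskip
{\bf Claim 2}. If $\bw\sim_{n_m}\bw_\sigma$, then $\bw=\bw_\tau$ for some full clique $\tau$.

By Lemma \ref{lem:rigid}, $\bw=W(A')$ for an array $A'$ which satisfies (i)--(iii) of that lemma with $A=A_\sigma$. We refer to these properties as (R1)--(R3). By (R2), each entry of $A'$ occurs in the same column of $A_\sigma$.

We first show that the entry of $A'$ in row $k$ and the $j$th counter column has first component $\varepsilon_j(k)$ and second component $\varepsilon_j(k+1)$. The first components are correct in the top row by (R1). Suppose that they are correct in row $k$.

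When $1$ is added to an integer $r$, its $j$th digit advances cyclically by one if $j=1$ or if the preceding digit passes from $h$ to $-h$. Otherwise the digit is unchanged. Thus $\varepsilon_1(r+1)$ is determined by $\varepsilon_1(r)$, and for $j>1$ the digit $\varepsilon_j(r+1)$ is determined by $\varepsilon_{j-1}(r)$, $\varepsilon_{j-1}(r+1)$ and $\varepsilon_j(r)$. Apply (R2) to the first counter column and then to successive pairs of counter columns. By induction on $j$, the second components are correct in row $k$.

In $A_\sigma$, the second component of a counter entry equals the first component of the entry below it. By (R3) the same holds in $A'$. So the first components are correct in row $k+1$, if there is such a row. This completes the induction on $k$.

Next consider the third component in row $k$ and the $j$th counter column. If $\varepsilon_j(k)=0$, it is $*$. Otherwise it is a label $(\nu,t)$ with $\nu\le j$. For each $i\le\nu$, apply (R2) to the counter columns $i$ and $j$. This gives a row number $r\ne0$ with $\lambda(r)=(\nu,t)$ and $\varepsilon_i(r)=\varepsilon_i(k)$. Hence $\varepsilon_i(k)=0$ for $i<\nu$ and $|\varepsilon_\nu(k)|=t$, that is, $(\nu,t)=\lambda(k)$. Therefore $A'$ and $A_\sigma$ have the same counter columns.

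Let $k\ne0$. Apply (R2) to row $k$, the counter column $\nu(k)$ and any clique column. The resulting row of $A_\sigma$ has label $\lambda(k)$, and in $A_\sigma$ the label determines the entries in the clique columns. So row $k$ of $A'$ equals row $k$ of $A_\sigma$.

Finally, suppose that row $0$ of $A'$ contains a symbol $\Box_\nu$. Apply (R2) to its column and the counter column $\nu$. This gives $r\ne0$ with $\nu(r)=\nu$ and $\varepsilon_\nu(r)=0$, a contradiction. Thus the clique columns of row $0$ contain one vertex from each $V_s$. By (R2), any two of these vertices occur together in a row of $A_\sigma$, so they are adjacent. They form a full clique $\tau$, and $A'=A_\tau$. This proves Claim 2.
\end{proof}

\begin{cor}\label{cor:hard}
Let $m\in\{2,3\}$, and let $S$ be a semigroup such that
\[
U_{n_m}(\T)\in\var S\subseteq\var U_n(\T)
\]
for some $n\ge n_m$. Then, for words over $m$ letters,

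(i) the isoterm problem for $S$ is coNP-hard;

(ii) computing the size of a $\sim_S$-class is \#P-hard under polynomial-time Turing reductions;

(iii) for every $g$, some $\sim_S$-class consists of exactly two words, and they differ in at least $g$ positions.
\end{cor}

\begin{proof}
Given a graph $G$ on $\{1,\dots,g\}$, put $V_s=\{s\}\times\{0,1,2,3\}$. For $s\ne s'$, join $(s,0)$ to $(s',0)$. For $s\ne s'$ and $x,x'\in\{1,2,3\}$, join $(s,x)$ to $(s',x')$ unless $x=x'$ and $ss'$ is an edge of $G$. The full cliques of this partitioned graph are $\sigma=\{(s,0):1\le s\le g\}$ and the proper $3$-colourings of $G$.

By Theorem \ref{thm:main}, the size of the class of $\bw_\sigma$ is one more than the number of these colourings. Deciding whether such a colouring exists is NP-complete \cite{GJ}, and counting them is \#P-hard \cite{JVW}. This gives (i) and (ii). For (iii), let $\Gamma$ be the disjoint union of two complete graphs on $g$ vertices, with one vertex of each in every $V_s$.
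\end{proof}

By (iii), for $n\ge5$ statement (A) remains false if swaps are replaced by arbitrary changes in a bounded number of positions.

\begin{cor}\label{cor:class}
Fix $n\ge2$ and a finite alphabet $\mathcal A$. The isoterm problem for $U_n(\T)$ over $\mathcal A$ is solvable in polynomial time if $n=2$. It is coNP-complete if $n\ge3$ and $|\mathcal A|\ge3$, or if $n\ge5$ and $|\mathcal A|=2$.
\end{cor}

\begin{proof}
Equivalent words have the same length $\ell$. Each set in Lemma \ref{lem:crit} has at most $\ell^{n-1}$ points, so $\bw\sim_n\bv$ can be checked in polynomial time by linear programming, as in \cite{DJK}. Hence the problem lies in coNP. Its hardness follows from Corollary \ref{cor:hard}.

Let $n=2$. By Lemma \ref{lem:crit}, $\bv\sim_2\bw$ exactly when, for each letter $x$, the set $O_x(\bv)$ lies in the convex hull $P_x$ of $O_x(\bw)$ and contains all the vertices of $P_x$. Regard the words with the same Parikh vector as $\bw$ as monotone paths across a grid with at most $(\ell+1)^{|\mathcal A|}$ points. Delete each step in direction $x$ that ends outside $P_x$. Whenever the $i$th step of $\bw$ has direction $x$ and ends at a vertex of $P_x$, delete every other step that ends at a point with coordinate sum $i$. The paths that remain are exactly the words in the class of $\bw$. They can be counted in polynomial time by dynamic programming.
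\end{proof}

In the coNP-complete cases, no algorithm lists the class of a word in time polynomial in the length of the word and the size of the class, unless $\mathrm{P}=\mathrm{NP}$. Indeed, running such an algorithm for the time allowed for a one-element class would solve the isoterm problem.

Johnson and Kambites \cite{JK} proved that the plactic monoid of finite rank $r$ embeds in some $U_n(\T)$, and that each of its identities holds in $U_r(\T)$. Together with Corollary \ref{cor:hard}, this gives our last result.

\begin{cor}
The isoterm problem for the plactic monoid of finite rank $r$ is coNP-hard over three letters if $r\ge3$, and over two letters if $r\ge5$.
\end{cor}

\end{document}
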